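\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Connected Components of Moduli of Branchvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
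We study the moduli stack of branchvarieties, the reduced complex schemes with a finite map to projective space. Alexeev and Knutson attached to a branchvariety a labeled rooted forest, which is constant in connected families. They asked which forests occur, and whether the stack of branchvarieties with a given forest is connected. We answer both questions. In every dimension at least two, a single forest can carry arbitrarily many connected components, each containing smooth varieties. These components consist of abelian covers built from binary codes. We then classify the forests that occur, with sharp bounds on Hilbert functions and regularity. In the last section we show that connectedness does hold for curves, and in any dimension when the labels are negative enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Hartshorne's theorem for reduced schemes}
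We work over $\C$. A \emph{branchvariety} of $\PP^n$ is a reduced scheme $X$ with a finite morphism $\pi\colon X\to\PP^n$. We write $L=\pi^*\OO(1)$. A family of branchvarieties over a base $Z$ is a scheme finite over $\PP^n\times Z$ and flat over $Z$, with reduced geometric fibers. Alexeev and Knutson \cite{AK} introduced these objects as an alternative to the Hilbert scheme, in which limits stay reduced but need not stay embedded.

The \emph{forest} of $X$ is a rooted forest with integer labels, defined recursively. It has one tree for each connected component $X'$ of $X$. The root of this tree has the label $\chi(\OO_{X'})$, and deleting the root leaves the forest of the preimage in $X'$ of a general hyperplane. The height of the forest is $\dim X$, and the forest determines the Hilbert polynomial $\chi(L^j)$.

\begin{example}\label{ex:surface}
Let $X$ be a smooth connected surface with $L^2=m$, whose hyperplane section has genus $g$. Its forest is a tree. The root has the label $\chi(\OO_X)$ and a single child, with label $1-g$. This child has $m$ children, which are leaves with label $1$.
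\end{example}

We use two results of \cite[Theorem 0.4 and \S7]{AK}. The forest is locally constant in families. The branchvarieties with forest $F$ form an algebraic stack $\B_F(\PP^n)$ with finite stabilizers, whose coarse moduli space is a proper algebraic space.

For the Hilbert scheme of $\PP^n$, Macaulay \cite{Mac} determined which Hilbert polynomials occur, and Hartshorne \cite{Har} proved that each of them gives a connected scheme. Alexeev and Knutson asked for the analogues of both theorems \cite[Questions 7.10 and 7.11]{AK}:
\begin{enumerate}
\item Which labelings of a given rooted forest come from branchvarieties?
\item If $F$ comes from a branchvariety, is $\B_F(\PP^n)$ connected?
\end{enumerate}

\subsection{Covers Attached to a Binary Code}
Let $G$ be a finite graph with edge set $I$. Its \emph{cycle code} $C\subset\mathbb{F}_2^I$ consists of the sets of edges having even degree at every vertex. We call these sets \emph{words}. Addition is symmetric difference, and $|a|$ is the number of edges in $a$.

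Let $s=(s_i)_{i\in I}$ be a tuple of nonzero quadratic forms on $\PP^d$. Adjoin a square root $w_i$ of each $s_i$, and keep only the monomials $z_a=\prod_{i\in a}w_i$ with $a\in C$. They span a sheaf of algebras
\[
\cA(s)=\bigoplus_{a\in C}\OO(-|a|)\,z_a,\qquad z_az_b=\Big(\prod_{i\in a\cap b}s_i\Big)z_{a+b}.
\]
The scheme $X(s)=\Spec\cA(s)$ is flat and generically \'etale over $\PP^d$, so it is a branchvariety. This is so for every $s$, even when the quadrics are nonreduced or coincide. The group $\Hom(C,\pm1)$ acts on $X(s)$ with quotient $\PP^d$.

We call $G$ \emph{admissible} if it is a nonempty disjoint union of complete bipartite graphs $K_{p,q}$, each with $p\ge5$ and $q\ge5p$.

\subsection{Main Results}
For admissible graphs, no chain of deformations and degenerations leads out of this family of covers.

\begin{theorem}\label{thm:component}
Let $d\ge2$ and let $G$ be admissible. The covers $X(s)$ form a connected component of the stack of branchvarieties of $\PP^d$. This component is smooth.
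\end{theorem}

The forest of $X(s)$ sees only the first $d$ moments of the weight distribution of $C$, while the component remembers the whole distribution. This gives a negative answer to the second question.

\begin{theorem}\label{thm:many}
Let $n\ge d\ge2$ and $K\ge1$. There is a labeled tree $F$ of height $d$ such that $\B_F(\PP^n)$ has at least $K$ connected components that contain smooth irreducible varieties with ample canonical bundle.
\end{theorem}

We turn to the first question. A \emph{defect function} on an unlabeled rooted forest assigns an integer $e(v)\ge0$ to each vertex $v$, subject to one condition: $e(v)=0$ whenever $v$ and its descendants form a path. Working up from the leaves, we attach the following data to a vertex $v$ with children $v_1,\dots,v_r$:
\begin{gather*}
\gamma_v=\begin{cases}0&r=0,\\ g_{v_1}&r=1,\\ \max(1,g_{v_1},\dots,g_{v_r})&r\ge2,\end{cases}
\qquad\qquad g_v=\gamma_v+e(v),\\
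k_v(0)=1,\qquad k_v(j)=\sum_{i=1}^r h_{v_i}(j)\quad(j\ge1),\\
h_v(j)=\sum_{a=0}^j k_v(a)-\#\{a\le j:\gamma_v\le a<g_v\}.
\end{gather*}
For large $j$, the function $h_v(j)$ agrees with a polynomial $P_v(j)$. Put $\chi_e(v)=P_v(0)$.

\begin{theorem}\label{thm:forests}
Fix an unlabeled rooted forest of height at most $n$. The map $e\mapsto\chi_e$ is a bijection from its defect functions to its labelings that come from branchvarieties of $\PP^n$.

If $X$ is connected, with labeling $\chi_e$ and root $v$, then $h^0(X,L^j)\le h_v(j)$ for all $j\ge0$, and $\pi_*\OO_X$ is $g_v$-regular. For each $e$ there is one such $X$ with $h^0(X,L^j)=h_v(j)$ for all $j\ge0$, and with regularity exactly $g_v$ if $g_v\ge1$.
\end{theorem}

\subsection{A Stable Version}
Raising the defect of a vertex lowers its label. Once the defect is large enough, that vertex creates no new components. For a vertex $v$ whose subtree has height $d\ge1$, put
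\[
e_0(v)=\sum_{1\le j<\gamma_v}\left(k_v(j)-\binom{j+d-1}{d-1}\right).
\]

\begin{theorem}\label{thm:stable}
Let $T$ be a tree of height $d\ge1$ with labeling $\chi_e$ and root $v$, and let $T'$ be obtained by deleting $v$. If $e(v)\ge e_0(v)$, then taking a general hyperplane section gives a bijection
\[
\pi_0\B_T(\PP^d)\longrightarrow\pi_0\B_{T'}(\PP^{d-1}).
\]
Consequently, if $F$ has labeling $\chi_e$ and height at most $n$, and $e(v)\ge e_0(v)$ at every vertex other than a leaf, then $\B_F(\PP^n)$ is connected. This condition always holds in height at most one.
\end{theorem}

Thus the second question has a positive answer for all forests of height $d$ exactly when $d\le1$.

\begin{example}
Consider the tree of Example \ref{ex:surface}, with $m\ge2$ and root label $\chi$. By Theorem \ref{thm:forests}, it comes from a branchvariety if and only if $g\ge0$ and $\chi\le1+\binom g2$. By Theorem \ref{thm:stable}, the stack is connected if moreover
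\[
\chi\le1+\binom g2-(m-2)\binom{g+1}2.
\]
The trees constructed for Theorem \ref{thm:many} with $d=2$ have this shape, so some restriction on $\chi$ is necessary.
\end{example}

\subsection{Context and Related Works}
Alexeev and Knutson showed that every rooted forest admits some labeling coming from a branchvariety. They record one partial result on connected components, suggested by Koll\'ar, and leave the general problem open. Later work extended the construction to stacks \cite{Lie,Sta} and proved projectivity in the equidimensional case \cite{HHJR}. We are not aware of an earlier answer to either question.

The covers $X(s)$ are abelian covers in the sense of Pardini \cite{Par}; see \cite{AP} for the non-normal case. The idea of isolating components of a moduli space by showing that Galois covers deform only to Galois covers goes back to Catanese \cite{Cat}, Fantechi--Pardini \cite{FP} and Manetti \cite{Man}. Those results concern smooth or mildly singular covers. They do not prevent two components from meeting at a very degenerate point, which is what happens in the Hilbert scheme. We have to control the cover whose branch divisors are all supported on one hyperplane. We describe its deformations by partially additive functions, as is done for monomial curves \cite{Buc}. The moment computation in Section \ref{sec:count} is a case of the identities of Pless \cite{Ple}.

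The upper bounds in Theorem \ref{thm:forests} follow the hyperplane induction of Mumford \cite{Mum} and Gotzmann \cite{Got}. Theorem \ref{thm:stable} uses a relative form of Ishii's theorem \cite{Ish} that spaces of subalgebras of a local algebra are connected. Bozlee used Ishii's theorem to prove that the stack of all reduced connected curves of given genus is connected \cite{Boz1}, and has since refined this result \cite{Boz2}. The case $d=1$ of Theorem \ref{thm:stable} is the analogue for curves with a finite map to $\PP^n$.

\subsection{Outline}
Section \ref{sec:proof} computes the deformations of the most degenerate cover and proves Theorems \ref{thm:component} and \ref{thm:many}. Section \ref{sec:comb} studies cones and proves Theorem \ref{thm:forests}. Section \ref{sec:stable} proves Theorem \ref{thm:stable}.

\section{The proof}\label{sec:proof}
Throughout this section $d\ge2$, the graph $G$ is admissible, and $C$ is its cycle code. We reduce Theorem \ref{thm:component} to the computation of one tangent space, and then carry out that computation.

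\subsection{The Split Cover}
Let $x_0,\dots,x_d$ be coordinates on $\PP^d$. Put $s^0=(x_0^2,\dots,x_0^2)$ and $X_0=X(s^0)$. The cover $X_0$ is a union of $|C|$ copies of $\PP^d$, which meet only over the hyperplane $x_0=0$.

\begin{theorem}\label{thm:tangent}
Every first-order deformation of the branchvariety $X_0$ is isomorphic to $X(s)$ for a tuple $s_i=x_0^2+\epsilon q_i$, where the $q_i$ are quadratic forms.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:component}, assuming Theorem \ref{thm:tangent}]
Let $V=H^0(\PP^d,\OO(2))$ and $Q=(V\setminus0)^I$. The covers $X(s)$ form a family over the connected variety $Q$. So they have a common forest $F$ and define a morphism $\mu\colon Q\to\B_F(\PP^d)$. This morphism is $\GL_{d+1}$-equivariant. Rescaling the $s_i$ by constants changes the family only by an isomorphism, since we can rescale the $w_i$ by square roots of those constants.

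The variety $Q$ is smooth, and $\mu$ is surjective on tangent spaces at $s^0$ by Theorem \ref{thm:tangent}. Hence $\mu$ is smooth at $s^0$. The smooth locus of $\mu$ is open and is invariant under $\GL_{d+1}\times(\C^*)^I$. Every orbit of this group has $s^0$ in its closure. Indeed, given $s$, we can change coordinates and rescale so that $s_i(1,0,\dots,0)=1$ for all $i$. Then $s_i(x_0,\tau x_1,\dots,\tau x_d)$ tends to $x_0^2$ as $\tau\to0$. Therefore $\mu$ is smooth everywhere, and its image is a smooth open substack.

The map from $Q$ to the coarse moduli space is $(\C^*)^I$-invariant, so it factors through the projective variety $\PP(V)^I$. The coarse space is separated, so the image is also closed. Being connected, it is a connected component.
\end{proof}

\subsection{Partially Additive Functions}
We will use the following elementary fact twice.

\begin{lemma}\label{lem:four}
Let $g$ be a complex-valued function on the unordered pairs of distinct elements of a set with at least four elements. Suppose that
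\[
g(x,y)+g(z,w)=g(x,w)+g(y,z)
\]
for all distinct $x,y,z,w$. Then there is a unique function $\lambda$ with $g(x,y)=\lambda(x)+\lambda(y)$ for all $x\ne y$.
\end{lemma}
\begin{proof}
We must have $2\lambda(x)=g(x,y)+g(x,z)-g(y,z)$ for distinct $x,y,z$. The right side is symmetric in $y$ and $z$, and by hypothesis it does not change when $y$ is replaced by a fourth element. So it depends only on $x$, and the resulting $\lambda$ has the required property.
\end{proof}

The next proposition is the only step that uses the lower bounds in the definition of an admissible graph.

\begin{proposition}\label{prop:additive}
Let $\psi\in C$, and let $t$ be a positive integer with $t\ge|\psi|$. For $a\subset I$ put $\theta(a)=t-2|a\cap\psi|$. Let $f\colon C\to\C$ satisfy
\begin{equation}\label{eq:add}
f(a+b)=f(a)+f(b)\quad\text{whenever}\quad\theta(a+b)>2|a\cap b|.
\end{equation}
\begin{enumerate}
\item If $t\ge3$, then $f(a)=0$ for every word $a$ with $\theta(a)>0$.
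\item If $t\le2$, then $\psi=0$, and there are $\lambda_i\in\C$ with $f(a)=\sum_{i\in a}\lambda_i$ for all $a\in C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a set of edges $a$ \emph{small} if $\theta(a)>0$. Subsets of small sets are small. By \eqref{eq:add}, $f(0)=0$, and if a small word is a disjoint union of words, then $f$ is additive on this union. Every word is a disjoint union of cycles, so it suffices to compute $f$ on small cycles. The restriction of $f$ to the code of a component of $G$ satisfies the hypothesis, with the same $t$ and with the corresponding part of $\psi$. Nonzero words have at least four edges, so $t\le2$ forces $\psi=0$. We may therefore assume that $G=K_{p,q}$.

We view the edges as the cells of a matrix with $p$ rows and $q$ columns. Words are the sets of cells that meet every row and column evenly. A cycle meets at most $p$ columns, each in exactly two cells. If $t>4p$, then \eqref{eq:add} with $b=a$ gives $2f(a)=f(0)=0$ for every cycle $a$, and we are done. So assume $t\le4p$. Then $\psi$ meets at most $2p$ columns. Call the other columns \emph{free}; there are at least $3p$ of them.

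\emph{Step 1: words with two columns.} For an even set $E$ of rows and a column $c$, write $E_c=E\times\{c\}$. Fix $E$. Consider the set consisting of the free columns and at most one further column $c$ with $E_c$ small. For distinct $c_1,\dots,c_4$ in this set, the word $E_{c_1}+\dots+E_{c_4}$ is small. Splitting it into two halves in different ways shows that $(c_1,c_2)\mapsto f(E_{c_1}+E_{c_2})$ satisfies the hypothesis of Lemma \ref{lem:four}. By the uniqueness in that lemma, the values obtained on free columns do not depend on $c$. We get numbers $\lambda(E,c)$, defined whenever $E_c$ is small, such that
\[
f(E_c+E_{c'})=\lambda(E,c)+\lambda(E,c')\qquad\text{for every free column }c'\ne c.
\]

\emph{Step 2: words with at most $p$ columns.} Let $a$ be a small word meeting at most $p$ columns, and let $a(c)$ be its set of rows in column $c$. Put $\Lambda(a)=\sum_c\lambda(a(c),c)$. We claim that
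\begin{equation}\label{eq:columns}
f(a)=\Lambda(a).
\end{equation}
At least $2p$ free columns miss $a$. So we can make two copies $a'$ and $a''$ of $a$ by moving its columns to free columns, in such a way that no column meets two of $a,a',a''$. The word $a+a'$ is small, and it is the disjoint union of the words $a(c)_c+a(c)_{c'}$, where $c'$ is the copy of $c$. Hence $f(a)+f(a')=\Lambda(a)+\Lambda(a')$. The same holds for the pairs $a,a''$ and $a',a''$. These three equations imply \eqref{eq:columns}.

It remains to determine $\lambda(E,c)$ for two-element sets $E=\{x,y\}$, which we write as $xy$.

\emph{Step 3: the case $t\ge3$.} Fix a column $c$. Let $x,y,z$ be distinct rows such that $(xy)_c$ and $(xz)_c$ are small and $\theta((yz)_c)>2$. Choose distinct free columns $c',c''$ different from $c$, and put
\[
a=(xy)_c+(xy)_{c'},\qquad b=(xz)_c+(xz)_{c''}.
\]
Then $|a\cap b|=1$ and $\theta(a+b)=\theta((yz)_c)>2$. So \eqref{eq:add} and \eqref{eq:columns} give
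\begin{equation}\label{eq:triangle}
\lambda(xy,c)+\lambda(xz,c)=\lambda(yz,c).
\end{equation}
If \eqref{eq:triangle} holds for all orderings of three rows, then $\lambda(\,\cdot\,,c)$ vanishes on the three pairs that they form.

Let $W=\psi(c)$. If $W$ is empty or $t\ge7$, then $\theta>2$ on every pair of cells in column $c$, so $\lambda(xy,c)=0$ for all $x\ne y$.

Otherwise $t\le6$ and $W$ is nonempty. Each row in $W$ contains a second cell of $\psi$, so $2|W|\le|\psi|\le t\le6$. Thus $|W|=2$ and $t\ge4$. At least three rows lie outside $W$, and $\lambda(\,\cdot\,,c)$ vanishes on pairs of such rows by the observation above. For $x\in W$ and distinct $y,z\notin W$, equation \eqref{eq:triangle} applies and gives $\lambda(xy,c)=-\lambda(xz,c)$. Using three rows outside $W$, we get $\lambda(xy,c)=0$. Finally, suppose that $W=\{x,y\}$ and $W_c$ is small. Then $t>4$, so \eqref{eq:triangle} applies for any $z\notin W$ and gives $\lambda(xy,c)=0$.

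In every case $\lambda$ vanishes on all small pairs. By \eqref{eq:columns}, $f$ vanishes on small cycles. This proves (1).

\emph{Step 4: the case $t\le2$.} Now every set is small and every column is free. For distinct rows $x,y,z,w$, put
\[
\Delta(c)=\lambda(xy,c)+\lambda(zw,c)-\lambda(xw,c)-\lambda(yz,c).
\]
Splitting the word $\{x,y,z,w\}\times\{c,c'\}$ into two rectangles in two ways gives $\Delta(c)+\Delta(c')=0$ for all $c\ne c'$. Hence $\Delta=0$. By Lemma \ref{lem:four}, $\lambda(xy,c)=\lambda_{(x,c)}+\lambda_{(y,c)}$ for suitable numbers $\lambda_{(x,c)}$. Together with \eqref{eq:columns}, this proves (2).
\end{proof}

\subsection{Computing the tangent space}
\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Put $\cA=\cA(s^0)$. A first-order deformation of $X_0$ is a sheaf of $\OO_{\PP^d}[\epsilon]$-algebras, flat over $\C[\epsilon]$, that reduces to $\cA$. Since $d\ge2$ and $\cA$ is a sum of line bundles, we have $H^1(\PP^d,\mathcal{E}nd(\cA))=0$. So the underlying module is $\cA[\epsilon]$, and the product has the form $uv+\epsilon\,m(u,v)$ for an $\OO$-bilinear map $m\colon\cA\times\cA\to\cA$. Changing the identification by $1+\epsilon h$, for a global $\OO$-linear endomorphism $h$, changes $m$ by a coboundary
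\[
\partial h(u,v)=u\,h(v)+h(u)\,v-h(uv).
\]

Let $U=\{x_0\ne0\}$, with coordinates $y_i=x_i/x_0$. Over $U$, the sections $e_a=x_0^{-|a|}z_a$ form a basis of $\cA$, and $e_ae_b=e_{a+b}$. This algebra is \'etale over $\C[y]$, so its deformations are trivial. Hence $m|_U=\partial h$ for some $\C[y]$-linear endomorphism $h$ of $\cA(U)$. Write
\[
h(e_a)=\sum_{\psi\in C}f_\psi(a)\,e_{a+\psi},\qquad f_\psi(a)\in\C[y].
\]
A map $\OO(-k)\to\OO(-l)$ given over $U$ by a polynomial extends to $\PP^d$ exactly when that polynomial has degree at most $k-l$. (The zero polynomial has degree $-\infty$.) As $\partial h=m$ extends, we have
\begin{equation}\label{eq:cocycle}
\deg\big(f_\psi(a)+f_\psi(b)-f_\psi(a+b)\big)\le|a|+|b|-|a+b+\psi|
\end{equation}
for all $a,b,\psi$. Similarly, $h$ itself extends exactly when
\begin{equation}\label{eq:regular}
\deg f_\psi(a)\le|a|-|a+\psi|
\end{equation}
for all $a,\psi$.

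Both conditions can be tested for one $\psi$ and one monomial in $y$ at a time. Fix $\psi$ and a monomial of degree $j$, and let $f(a)$ be its coefficient in $f_\psi(a)$. Put $t=j+|\psi|$ and $\theta(a)=t-2|a\cap\psi|$. We have
\[
|a+\psi|=|a|+|\psi|-2|a\cap\psi|,\qquad |a|+|b|=|a+b|+2|a\cap b|.
\]
So \eqref{eq:cocycle} says that $f$ satisfies \eqref{eq:add}, and \eqref{eq:regular} says that $f(a)=0$ whenever $\theta(a)>0$.

The latter condition is vacuous for $t=0$, and it holds for $t\ge3$ by Proposition \ref{prop:additive}(1). The corresponding terms of $h$ therefore extend to $\PP^d$, and we may discard them without changing the isomorphism class of the deformation. The remaining terms have $\psi=0$ and $j\in\{1,2\}$. By Proposition \ref{prop:additive}(2), we are left with
\[
h(e_a)=\Big(\sum_{i\in a}u_i\Big)e_a,
\]
where the $u_i\in\C[y]$ have degree at most two. Then $m(e_a,e_b)=2\big(\sum_{i\in a\cap b}u_i\big)e_{a+b}$. This is the product in $\cA(s)$ for $s_i=x_0^2(1+2\epsilon u_i)$.
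\end{proof}

\subsection{Counting components}\label{sec:count}
We first note that the dimension of the target does not matter. We include a proof of this simple reduction for completeness.

\begin{lemma}\label{lem:target}
Let $F$ have height $k\le n$. A linear embedding $\iota\colon\PP^k\to\PP^n$ induces a bijection $\pi_0\B_F(\PP^k)\to\pi_0\B_F(\PP^n)$.
\end{lemma}
\begin{proof}
Consider pairs $(X,A)$, where $X\in\B_F(\PP^n)$ and $A\colon\C^{n+1}\to\C^{k+1}$ is a linear map with $\PP(\ker A)\cap\pi(X)=\emptyset$. They form an open substack of $\B_F(\PP^n)\times\Hom(\C^{n+1},\C^{k+1})$. Its projection to $\B_F(\PP^n)$ is open with nonempty irreducible fibers, so it is bijective on $\pi_0$.

The composite $A\pi\colon X\to\PP^k$ is finite, because $L$ is ample. The endomorphisms of $\C^{n+1}$ whose projectivized kernel misses $\pi(X)$ form an irreducible variety containing the identity and $\iota A$. So $\pi$ and $\iota A\pi$ lie in the same component, and in particular $A\pi$ has forest $F$. Thus $(X,A)\mapsto A\pi$ induces a right inverse to $\iota$ on $\pi_0$. Taking $A$ with $A\iota=1$ shows that it is also a left inverse.
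\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
By Lemma \ref{lem:target} we may take $n=d$. Put $p=\max(5,d+1)$ and $N=10p+2K$. For $5p\le q<5p+K$, consider the admissible graph
\[
G_q=K_{p,q}\sqcup K_{p,N-q}.
\]
It has $|I|=pN$ edges, and its cycle code $C_q$ has dimension $(p-1)(N-2)$. Neither number depends on $q$. A linear relation among the coordinate functions on $C_q$ is a cut of $G_q$, and a nonempty cut has at least $p>d$ edges. So the projection $C_q\to\mathbb{F}_2^J$ is surjective for every $J\subset I$ with $|J|\le d$.

\emph{The forest does not depend on $q$.} The preimage of a general linear subspace $\PP^l$ with $1\le l\le d$ is connected, since $H^0(\PP^l,\OO(-|a|))=0$ for $a\ne0$. So the forest is a tree with one vertex for each such $l$, labeled by
\[
\sum_{a\in C_q}\chi\big(\PP^l,\OO(-|a|)\big),
\]
and with $|C_q|$ leaves. Each summand is a polynomial of degree at most $d$ in $|a|$. It is therefore a combination of products of at most $d$ of the functions $a\mapsto[i\in a]$. The product over a set $J$ of size at most $d$ has sum $2^{-|J|}|C_q|$ over $C_q$. Hence the labels depend only on $|I|$ and $|C_q|$.

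\emph{The components are distinct.} By Theorem \ref{thm:component}, each $G_q$ gives a connected component, and $\pi_*\OO_X\cong\bigoplus_{a\in C_q}\OO(-|a|)$ at every point of it. The multiplicity of $\OO(-4)$ in this bundle is the number of $4$-cycles in $G_q$, namely
\[
\binom p2\left(\binom q2+\binom{N-q}2\right).
\]
Since $q<N/2$, this number determines $q$.

\emph{Each component contains smooth varieties.} Choose $s$ general, so that the quadrics $s_i=0$ are smooth with normal crossings. Let $J$ index the quadrics through a given point, so that $|J|\le d$. \'Etale locally near this point, the other $s_i$ are squares of units. Splitting the surjection $C_q\to\mathbb{F}_2^J$ then identifies $\cA(s)$ with a product of copies of $\OO[w_i:i\in J]/(w_i^2-s_i)$. So $X(s)$ is smooth, and it is irreducible because it is connected. By the Hurwitz formula, its canonical class is numerically equivalent to $(|I|-d-1)L$, which is ample.
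\end{proof}

\section{Combinatorics of forests}\label{sec:comb}
In this section we prove Theorem \ref{thm:forests}. The upper bounds come from comparing a branchvariety with a hyperplane section. The examples that attain them are iterated cones.

\begin{notation}
We write $S_d=\C[x_0,\dots,x_d]$. For a nonempty branchvariety $Y$, put
\[
R(Y)=\bigoplus_{j\ge0}H^0(Y,L^j),\qquad R^+(Y)=\C\oplus\bigoplus_{j\ge1}H^0(Y,L^j).
\]
\end{notation}

We use the basic properties of Castelnuovo--Mumford regularity \cite[Lecture 14]{Mum}. If a coherent sheaf $\mathcal G$ on $\PP^n$ is $g$-regular, then $H^i(\mathcal G(j))=0$ for $i\ge1$ and $j\ge g-i$. Moreover, $H^0(\mathcal G(j+1))$ is spanned by linear forms times $H^0(\mathcal G(j))$ for $j\ge g$.

\subsection{Hyperplane sections and cones}
Call a hyperplane $H$ \emph{good} for $X$ if it contains the image of no irreducible component of $X$ and $\pi^{-1}(H)$ is reduced. A general hyperplane is good by Bertini's theorem. Goodness is open in families, and good sections vary in flat families. So every good section has the forest obtained from that of $X$ by deleting the roots.

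Let $B$ be a reduced graded algebra, finite over $S_{n-1}$, with $B_0=\C$ and $Y=\Proj B$ nonempty. Put $\Cone(B)=\Proj B[x_n]$. This is a branchvariety of $\PP^n$. It is connected, since all its components pass through the vertex. Every hyperplane missing the vertex cuts out a copy of $Y$.

\begin{lemma}\label{lem:cone}
Let $X$ be a connected branchvariety of $\PP^n$ of positive dimension. Suppose that $x_n=0$ is good for $X$, and let $Y$ be the corresponding section. Then $B=R(X)/x_nR(X)$ is a graded $S_{n-1}$-subalgebra of finite codimension in $R^+(Y)$, and $X$ degenerates to $\Cone(B)$. Moreover,
\[
h^0(X,L^j)=\sum_{a=0}^j\dim B_a\qquad(j\ge0).
\]
\end{lemma}
\begin{proof}
We have $H^0(X,\OO_X)=\C$ and $H^0(X,L^{-1})=0$. The sequences $0\to L^{j-1}\to L^j\to L^j|_Y\to0$ and Serre vanishing give the first assertion and the formula.

Consider $R(X)[\tau,w]/(x_n-\tau w)$, where $\deg\tau=0$ and $\deg w=1$. It is finite over $S_{n-1}[w,\tau]$. Its fibers are $R(X)$ for $\tau\ne0$ and $B[w]$ for $\tau=0$. These are reduced and have the same Hilbert function, so the algebra is flat over $\C[\tau]$. The sections $x_0,\dots,x_{n-1},w$ make its $\Proj$ into the required family.
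\end{proof}

\subsection{Upper bounds}
We record three consequences of the definitions. First, $\gamma_v=0$ if and only if $v$ and its descendants form a path. Second,
\begin{equation}\label{eq:label}
\chi_e(v)=1+\sum_{j\ge1}\Big(k_v(j)-\sum_iP_{v_i}(j)\Big)-e(v).
\end{equation}
The sum here depends only on the descendants of $v$, so $\chi_e$ determines $e$. Third,
\begin{equation}\label{eq:poly}
h_v(j)=P_v(j)\qquad(j\ge g_v).
\end{equation}
Indeed, by induction $h_v(j)-h_v(j-1)=k_v(j)=\sum_iP_{v_i}(j)$ for $j>g_v$, so $h_v-P_v$ is constant for $j\ge g_v$.

\begin{proposition}\label{prop:bound}
Let $X$ be a connected branchvariety, and let $v$ be the root of its tree. The labeling is $\chi_e$ for some defect function $e$, and $P_v$ is the Hilbert polynomial of $X$. Moreover, $h^0(X,L^j)\le h_v(j)$ for $j\ge0$, and $\pi_*\OO_X$ is $g_v$-regular.
\end{proposition}
\begin{proof}
We use induction on $\dim X$, the case of a point being clear. Let $Y$ and $B$ be as in Lemma \ref{lem:cone}. The induction hypothesis, applied to the components of $Y$, defines $e$ on the descendants of $v$. Hence $k_v$ and $\gamma=\gamma_v$ are defined, and $\pi_*\OO_Y$ is $\gamma$-regular. It also shows that the numbers
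\[
D(j)=k_v(j)-\dim B_j
\]
are nonnegative and vanish for large $j$. Define $e(v)=\sum_jD(j)$. By Lemma \ref{lem:cone}, $h^0(X,L^j)=h_v(j)$ for large $j$. So $P_v$ is the Hilbert polynomial of $X$, and the root has the label $\chi_e(v)$.

We claim that if $D(j)=0$ for some $j\ge\gamma$, then for all $l\ge j$ we have
\begin{equation}\label{eq:persist}
B_l=H^0(Y,L^l)\quad\text{and}\quad D(l)=0.
\end{equation}
If $j\ge1$, the inequalities $\dim B_j\le h^0(Y,L^j)\le k_v(j)$ give $B_j=H^0(Y,L^j)$. If $j=0$, then $\gamma=0$, so $Y$ is connected and the same equality holds. By regularity, it persists in all degrees $l\ge j$. In these degrees $h^0(Y,L^l)=\chi(Y,L^l)$, which equals $k_v(l)$ by \eqref{eq:poly}. This proves the claim.

If $\gamma=0$, the claim with $j=0$ gives $e(v)=0$. So $e$ is a defect function. In general, the claim shows that the degrees $j\ge\gamma$ with $D(j)>0$ form an interval starting at $\gamma$, of length at most $e(v)$. Hence \eqref{eq:persist} holds for all $l\ge g_v$, and
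\[
\sum_{a\le j}D(a)\ge\min\big(e(v),\,j-\gamma+1\big)\qquad(j\ge\gamma).
\]
With Lemma \ref{lem:cone}, this gives $h^0(X,L^j)\le h_v(j)$ for all $j\ge0$.

Finally, consider the maps $H^i(X,L^j)\to H^i(X,L^{j+1})$ given by $x_n$. For $i\ge2$ and $j\ge\gamma-i$ they are injective, since $H^{i-1}(Y,L^{j+1})=0$. For $i=1$ and $j\ge g_v-1$ they are injective by \eqref{eq:persist}. By Serre vanishing, all these groups are zero. So $\pi_*\OO_X$ is $g_v$-regular.
\end{proof}

\subsection{Extremal branchvarieties}
To realize a defect $e(v)$, we remove one dimension from a graded ring in each of $e(v)$ consecutive degrees. The following device keeps track of where this can be done.

\begin{definition}
Let $A$ be a graded $S_d$-algebra and $g\ge1$. A \emph{marking of degree $g$} is a degree-preserving linear map $\delta\colon A\to\C[w]$ with image $w^g\C[w]$ that kills the image of $S_d$ and satisfies
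\[
\delta(ab)=\varepsilon(a)\delta(b)+\delta(a)\varepsilon'(b)
\]
for some graded algebra homomorphisms $\varepsilon,\varepsilon'\colon A\to\C[w]$.
\end{definition}

\begin{proposition}\label{prop:extremal}
Let $e$ be a defect function on a tree of height $d$ with root $v$. There is a reduced graded algebra $A_v$, finite over $S_d$ and with Hilbert function $h_v$, such that $X_v=\Proj A_v$ has the given tree with labeling $\chi_e$. The element $x_d$ is a nonzerodivisor on $A_v$. If $g_v=0$, then $A_v=S_d$. If $g_v\ge1$, then $A_v$ has a marking of degree $g_v$.
\end{proposition}
\begin{proof}
If the tree is a path, take $A_v=S_d$. Otherwise $\gamma=\gamma_v\ge1$, and we use induction. Regard each $A_{v_i}$ as an $S_{d-1}$-algebra, letting any extra variables act as zero. Let $A$ be the fiber product of these algebras over $\C$. It is reduced, its Hilbert function is $k_v$, and $\Proj A=\bigsqcup_iX_{v_i}$.

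The algebra $A$ has a marking $\delta$ of degree $\gamma$. If $\gamma=g_{v_i}$ for some $i$, compose the marking of $A_{v_i}$ with the projection from $A$. Otherwise $\gamma=1$, there are at least two children, and each $A_{v_i}$ is a polynomial ring. In that case let $\varepsilon_i\colon A\to A_{v_i}\to\C[w]$ send $x_0$ to $w$ and the other variables to zero, and take $\delta=\varepsilon_1-\varepsilon_2$.

Put $B=\delta^{-1}(w^{g_v}\C[w])$. This is a graded $S_{d-1}$-subalgebra of $A$. It has codimension one in each degree $j$ with $\gamma\le j<g_v$, and it agrees with $A$ in the other degrees. So $A_v=B[x_d]$ has Hilbert function $h_v$, and $X_v=\Cone(B)$ has the required labeled tree.

For $b\in B$, let $b_0$ be its part of degree zero, and let $\lambda(b)$ be the coefficient of $w^{g_v}$ in $\delta(b)$. Then $\lambda$ is nonzero, kills the image of $S_{d-1}$, and satisfies $\lambda(bb')=b_0\lambda(b')+\lambda(b)b'_0$. Hence $bx_d^i\mapsto\lambda(b)w^{g_v+i}$ is a marking of $A_v$, with $\varepsilon=\varepsilon'$ given by $bx_d^i\mapsto b_0w^i$.
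\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forests}]
Propositions \ref{prop:bound} and \ref{prop:extremal} and equation \eqref{eq:label} give the bijection for trees, along with the upper bounds. For forests, take disjoint unions.

Since $x_d$ is a nonzerodivisor, $A_v$ embeds in $R(X_v)$. The upper bound forces equality, so $h^0(X_v,L^j)=h_v(j)$ for all $j\ge0$. If $g_v\ge1$, the marking is nonzero in degree $g_v$, but it kills all products of linear forms with elements of degree $g_v-1$. So $\pi_*\OO_{X_v}$ is not $(g_v-1)$-regular.
\end{proof}

\section{A stable variant}\label{sec:stable}
We finish with the proof of Theorem \ref{thm:stable}. By Lemma \ref{lem:cone}, every connected branchvariety of positive dimension degenerates to a cone. We will join the cones over a fixed base by modifying them at the vertex.

Put $S=S_{d-1}$, and let $\n$ be its irrelevant ideal. Let $A\supset S$ be a graded algebra, finite over $S$, with $A_0=\C$ and irrelevant ideal $\m$.

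\begin{definition}
Let $\Ter_c(A)$ be the set of subalgebras $B\subset A$ of codimension $c$, not necessarily graded, that contain $S$ and contain $A_{\ge N}$ for some $N$.
\end{definition}

For such a $B$, the $S$-module $A/B$ has length $c$ and is supported at the origin, so $\n^cA\subset B$. If $A$ is generated over $S$ in degrees at most $\gamma$, we can therefore take $N=c+\gamma$ for every $B$. Thus $\Ter_c(A)$ is a closed subset of a Grassmannian of $A/A_{\ge N}$. The following lemma is a version over $S$ of Ishii's theorem \cite{Ish}. We prove it by the induction on nested pairs that is familiar from punctual Hilbert schemes.

\begin{lemma}\label{lem:ter}
If $A/S$ is infinite-dimensional, then $\Ter_c(A)$ is nonempty and connected for all $c\ge0$.
\end{lemma}
\begin{proof}
The case $c=0$ is clear. For $c\ge1$, let $Z$ be the projective variety of pairs $B\subset B'$ with $B\in\Ter_c(A)$ and $B'\in\Ter_{c-1}(A)$.

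The map $Z\to\Ter_c(A)$ is surjective. Given $B$, take the largest $j$ with $A_j\not\subset B$, and choose $x\in A_j\setminus B$. Then $j\ge1$ and $x\m\subset B$, so $B'=B+\C x$ is a subalgebra.

Now fix $B'$ and put $\m'=B'\cap\m$. Any $B$ in the fiber of $Z$ over $B'$ has the form $\C\oplus\mathfrak b$, where $\mathfrak b$ is a hyperplane in $\m'$ containing $\n B'$. The nonunital algebra $\m'/\n B'$ is nilpotent, since $\n B'$ contains $A_{\ge M}$ for large $M$. A subalgebra of codimension one in a nilpotent algebra contains all products, so $\mathfrak b\supset\m'^2$. Conversely, every hyperplane in $\m'$ containing $\m'^2+\n B'$ gives a point of the fiber. So the fiber is the projective space of hyperplanes in $\m'/(\m'^2+\n B')$.

This vector space is nonzero. Otherwise nilpotence gives $\m'=\n B'$, so $B'=S+\n^kB'$ for every $k$. Then $A$ and $S$ would agree in large degrees, contrary to the hypothesis.

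Thus $Z\to\Ter_{c-1}(A)$ is proper with nonempty connected fibers. By induction $Z$ is nonempty and connected, and so is its image $\Ter_c(A)$.
\end{proof}

Suppose that $A$ is reduced. The part of $\Cone(A)$ over the chart $x_d\ne0$ is $\Spec A$. Replacing $A$ by $B\in\Ter_c(A)$ changes the structure sheaf only over the origin of this chart. The result is a connected branchvariety $X_B$ of $\PP^d$. It has the same general hyperplane section as $\Cone(A)$, and its Euler characteristic is smaller by $c$. If $B$ is graded, then $X_B=\Cone(B)$.

The $X_B$ form a flat family over $\Ter_c(A)$, taken with its reduced structure. Indeed, the sheaf of algebras of $X_B$ is the kernel of a surjection from that of $\Cone(A)$ to the flat family of sheaves $A/B$. The same argument applies when $A$ varies in a flat family.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
If $T$ is a path, then by Theorem \ref{thm:forests} the only branchvarieties involved are $\PP^d$ and $\PP^{d-1}$. So assume that $\gamma=\gamma_v\ge1$.

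The good hyperplanes of a given $X$ form an irreducible variety, and goodness is open in families. So taking a good section defines a map
\[
\rho\colon\pi_0\B_T(\PP^d)\longrightarrow\pi_0\B_{T'}(\PP^{d-1}).
\]
We construct its inverse.

Let $Y\in\B_{T'}(\PP^{d-1})$. The map $Y\to\PP^{d-1}$ is surjective, and it is not an isomorphism because $T$ is not a path. So $S\subset R^+(Y)$, and the quotient is infinite-dimensional. Consider the graded subalgebra
\[
A(Y)=S+\bigoplus_{j\ge\gamma}H^0(Y,L^j)\subset R^+(Y).
\]
By Theorem \ref{thm:forests} and \eqref{eq:poly}, the sheaf $\pi_*\OO_Y$ is $\gamma$-regular and $h^0(Y,L^j)=k_v(j)$ for $j\ge\gamma$. So $A(Y)$ is generated over $S$ in degrees at most $\gamma$, and
\[
\sum_j\big(k_v(j)-\dim A(Y)_j\big)=e_0(v).
\]
As in the proof of Proposition \ref{prop:bound}, this means that the root of $\Cone(A(Y))$ has defect $e_0(v)$. Put $c=e(v)-e_0(v)\ge0$ and $c(Y)=c+\dim R^+(Y)/A(Y)$. Then the tree of $X_B$ is $T$ exactly when $B$ has codimension $c(Y)$ in $R^+(Y)$, and
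\[
\Ter_c(A(Y))\subset\Ter_{c(Y)}(R^+(Y)).
\]
By Lemma \ref{lem:ter}, the branchvarieties $X_B$ with $B\in\Ter_{c(Y)}(R^+(Y))$ all lie in one component $\kappa(Y)$ of $\B_T(\PP^d)$.

Now let $Y$ vary over a connected base of finite type. By regularity and base change, the algebras $A(Y)$ form a flat family. The sets $\Ter_c(A(Y))$ are then the fibers of a closed subset of a Grassmann bundle over the base. These fibers are nonempty and connected by Lemma \ref{lem:ter}, so the closed subset is connected. Hence $\kappa(Y)$ depends only on the component of $Y$.

The section of $X_B$ by $x_d=0$ is $Y$, so $\rho\kappa$ is the identity. Conversely, take $X\in\B_T(\PP^d)$, and move it by an element of $\GL_{d+1}$ so that $x_d=0$ is good, with section $Y$. By Lemma \ref{lem:cone}, $X$ degenerates to $X_B$ for a graded subalgebra $B\subset R^+(Y)$ of finite codimension. This codimension must be $c(Y)$, since $X_B$ has the tree $T$. So $\kappa\rho$ is the identity as well.

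For the last assertions, note that disjoint union gives a surjection $\prod_i\B_{T_i}(\PP^n)\to\B_F(\PP^n)$, where the $T_i$ are the trees of $F$. Connectedness now follows by induction on the height, using Lemma \ref{lem:target}. A vertex whose children are all leaves has $\gamma_v\le1$, and hence $e_0(v)=0$.
\end{proof}

\end{document}
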